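\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ab}{\overline A}
\newcommand{\sv}{\mathsf v}
\newcommand{\se}{\mathsf e}
\newcommand{\sG}{\mathsf G}
\newcommand{\N}{\mathcal N_n}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Linear spectral statistics of inhomogeneous random graphs with test functions of low regularity}
\author{Claude}
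\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove central limit theorems (CLTs) for linear spectral statistics of inhomogeneous random graphs with an arbitrary bounded variance profile and non-smooth test functions $f$. When the sparsity parameter satisfies $p=O(n^{-1/2})$, it suffices that $f'$ be Dini continuous. This is optimal on the H\"older scale, because convergence can fail for a Lipschitz $f$. For every $p\gtrsim 1/n$, including the dense case, it suffices that $f'$ be H\"older continuous with exponent larger than $1/7$. The main tool is a variance inequality for Lipschitz functions which requires neither convexity nor a local law. For the non-centered adjacency matrix, we show that centering has no asymptotic effect when $f'$ has compact support. We also determine the fluctuations of the trace of every power throughout the sparse regime.
\end{abstract}

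\maketitle

\section{Introduction}

\subsection{Inhomogeneous random matrices and graph limits}
Let $A_n$ be the adjacency matrix of a random graph whose edges appear independently with probabilities $ps_{ij}$, and let $\Ab_n=A_n-\E A_n$. When $np\to\infty$, the limiting spectrum of $\Ab_n/\sqrt{np}$ is described by a quadratic vector equation \cite{AEK}, and its moments are sums of tree densities of a graphon \cite{Zhu}.

Zhu and Zhu \cite{ZZ} carried this description over to fluctuations. They obtained CLTs for $\tr\Ab_n^k$ and $\tr A_n^k$, from bounded degrees up to dense graphs, assuming only that the profile $(s_{ij})$ is bounded and converges in a suitable graphon sense. Their test functions are monomials. We ask how rough the test function can be under the same assumptions. A general bounded profile may vanish on large sets, its limiting spectrum may have atoms, and $np$ may grow arbitrarily slowly. The local laws normally used for rough test functions are therefore unavailable.

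\subsection{Global eigenvalue fluctuations}
For $G(n,p)$ with $np\to\infty$ and $p\to0$, Shcherbina and Tirozzi \cite{ST12} proved a CLT for test functions in the Sobolev space $H^s$, $s>3/2$, also allowing exponential weights. Such functions have a H\"older continuous derivative. The case $p=c/n$ was treated in \cite{ST10} and, for absolutely continuous functions, by Benaych-Georges, Guionnet and Male \cite{BGM}.

Local laws give more in homogeneous models. He \cite{He} treated the eigenvalue counting function when $n^\varepsilon\le np\le n^{1-\varepsilon}$. For Wigner matrices one can go below Lipschitz regularity \cite{SW,LS}.

For dense matrices with a profile, CLTs are known under regularity or block assumptions on the profile \cite{AZ,WY,Ria}. The extension to $C^1$ functions in \cite{AZ} uses a Poincar\'e inequality, which Bernoulli variables do not satisfy. Its usual substitute for bounded entries applies to convex functions \cite{GZ}, and leads to test functions of class $C^2$, as in \cite{KT}. Recent related work concerns sparse Gram matrices with a profile \cite{WPJ} and random geometric graphs \cite{HNO}. High powers of the non-centered matrix of $G(n,p)$ were studied in \cite{Dia}.

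\subsection{Contribution of this paper}
Table~\ref{tab} lists the regularity that we need. In every row the profile is an arbitrary bounded one, as in \cite{ZZ}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}
\hline
Sparsity & Sufficient regularity of $f$\\ \hline
any $p\gtrsim1/n$ & $C^{1,\alpha}$ with $\alpha>1/7$, or $H^s$ with $s>3/2$\\ \hline
$p=O(n^{-\gamma})$, $0\le\gamma<1/2$ & $C^{1,\alpha}$ with $\alpha>(1-2\gamma)/(7-2\gamma)$\\ \hline
$p=O(n^{-1/2})$ & $f'$ Dini continuous\\ \hline
$np=O(1)$ & absolutely continuous\\ \hline
\end{tabular}
\vspace{0.1in}
\caption{Test functions covered by Theorem~\ref{thm:centered}. When $np\to\infty$, Lipschitz continuity is not sufficient (Proposition~\ref{prop:sharp}).}\label{tab}
\end{table}

\subsubsection{Test functions with one derivative}
For $p=O(n^{-1/2})$ we need only slightly more than one bounded derivative, and one bounded derivative is not enough. To our knowledge, the Dini condition is new even for $G(n,p)$ when $1\ll np=n^{o(1)}$. The conditions $H^s$ and absolute continuity extend those of \cite{ST12} and \cite{BGM} to arbitrary profiles. We do not reach $C^{1,\alpha}$ for every $\alpha>0$ when $p$ is polynomially larger than $n^{-1/2}$; see Remark~\ref{rem:open}.

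\subsubsection{A variance inequality without convexity}
For every Lipschitz $f$ and every deterministic symmetric $B$, we prove
\[
\Var\tr f(A_n+B)\le Cn\|f'\|_\infty^2\big(\log^2n+(np^2)^{1/4}\big).
\]
The proof uses three familiar devices: the row-by-row Schur complement and Poisson kernel approach of \cite{Sh,ST12}, a frequency decomposition as in \cite{SW}, and averaging over a rank-one perturbation as in \cite{SiW}. The new step is Lemma~\ref{lem:overlap}. It bounds the overlap of the local spectral measures at the two ends of an edge by quantities that obey a Bessel inequality. No information on the density of states is needed.

\subsubsection{The centering effect}
It was found in \cite{ZZ} that the traces of powers of $A_n$ and $\Ab_n$ can fluctuate differently when $np=n^{\Omega(1)}$. Theorem~\ref{thm:bulk} shows that the difference disappears when $f'$ has compact support, even for dense graphs. Theorem~\ref{thm:powers} treats all powers of $A_n$ in the sparse regime. This includes the range $3\le k\le2m-2$, $n^{1/m}\lesssim np\ll n^{1/(m-1)}$, which is excluded in \cite{ZZ}.

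\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects background and Section~\ref{sec:main} states the results. The variance inequality is proved in Section~\ref{sec:var}. Sections~\ref{sec:c} and~\ref{sec:nc} treat $\Ab_n$ and $A_n$, respectively. Appendix~\ref{app} contains an auxiliary lemma and the counterexample.

\subsubsection*{Notation}
We write $d=np$ and $P=\E A_n$. For a function $F$ on the upper half-plane $\mathbb C^+$, we put $\int_\ell F=\int_{\mathbb R}F(E+\ii\ell)\,dE$. The Poisson kernel is $\mathcal P_\eta(x)=\eta/(\pi(x^2+\eta^2))$. The constant $C$ may change from line to line and never depends on $n$.

\section{Graphon theory and Stieltjes transforms}\label{sec:prelim}

A \emph{graphon} is here a symmetric measurable function $W:[0,1]^2\to[0,C_0]$. The homomorphism density of a loopless multigraph $\sG$ is
\[
t(\sG,W)=\int\prod_{ab\in E(\sG)}W(x_a,x_b)\,d\mathbf x .
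\]
Let $\delta_\Box$ and $\delta_1$ be the cut distance and the $L^1$ distance, each minimized over measure-preserving rearrangements. The space of graphons is compact under $\delta_\Box$, and $t(\sG,\cdot)$ is $\delta_\Box$-continuous for simple $\sG$ \cite{Lov}. It is $\delta_1$-continuous for every loopless multigraph \cite[Lemma C.4]{Jan}. We write $W^{\circ k}$ for the kernel of the $k$-th power of the integral operator $W$.

The equation $-1/m_x(z)=z+\int W(x,y)m_y(z)\,dy$ determines the Stieltjes transforms $m_x$ of symmetric probability measures $\mu_x$ on $[-2\sqrt{C_0},2\sqrt{C_0}]$. The moment of order $2a$ of $\mu_x$ is the sum of the densities of all rooted plane trees with $a$ edges, with the root fixed at $x$ \cite{AEK,Zhu}. For $f\in C^2$, put
\begin{equation}\label{eq:Lambda}
\Lambda_f(x,y)=\iint\frac{f'(s)-f'(t)}{s-t}\,\mu_x(ds)\mu_y(dt).
\end{equation}

Let $\mathcal S$ be the set of Stieltjes transforms of probability measures. An analytic map $u:\mathbb C^+\to\mathbb C^+$ belongs to $\mathcal S$ if and only if $\ii y\,u(\ii y)\to-1$ as $y\to\infty$. In that case $\int_\ell\im u=\pi$ and $\int_\ell|u|^2\le\pi/\ell$. The next lemma is proved in Appendix~\ref{app}.

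\begin{lemma}\label{lem:product}
Let $u,v\in\mathcal S$ and $\theta(\ell)=\int_\ell|u|\im v$. Then $\theta(\ell)\le\pi/\ell$, and for every $\eta>0$,
\[
\int_\eta\big(|\im(uv)|+\min(|uv|,1)^2\big)\le C\theta(\eta)+C\int_\eta^\infty\theta(\ell)\frac{d\ell}{\ell}.
\]
\end{lemma}

We also use Krein's formula. Let $M^0,M^1$ be symmetric matrices with eigenvalue counting functions $N^0,N^1$. For locally absolutely continuous $\varphi$,
\begin{equation}\label{eq:krein}
\tr\varphi(M^1)-\tr\varphi(M^0)=\int\varphi'\,(N^0-N^1).
\end{equation}
The $L^1$ norm of $N^0-N^1$ is at most the trace norm of $M^1-M^0$, and its supremum norm is at most the rank of $M^1-M^0$. If $\varphi'=\mathcal P_\eta*g$, then \eqref{eq:krein} equals
\begin{equation}\label{eq:krein2}
\frac1\pi\int g(E)\arg\frac{\det(z-M^1)}{\det(z-M^0)}\,dE,\qquad z=E+\ii\eta,
\end{equation}
with the continuous branch of the argument that vanishes at infinity.

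\section{Main results}\label{sec:main}

The following assumption is in force throughout.

\begin{assumption}
The matrix $A_n=(a_{ij})$ is symmetric with zero diagonal. The entries $a_{ij}\sim\mathrm{Ber}(ps_{ij})$, $i<j$, are independent. Here $p=p_n\in(0,1]$, $0\le s_{ij}\le C_0$, $s_{ii}=0$ and $d=np\ge c_0$, for fixed $c_0,C_0>0$.
\end{assumption}

Let $W_n$ be the step graphon of $S_n=(s_{ij})$. Define the seminorm
\[
\N(f)=\sup_B\Big(p\,\Var\tr f\big((A_n+B)/\sqrt d\big)\Big)^{1/2},
\]
where $B$ ranges over deterministic real symmetric matrices.

\begin{theorem}[Variance inequality]\label{thm:var}
Let $f$ be Lipschitz, and let $C$ denote a constant depending only on $C_0$. If the Fourier transform of $f'$ is supported in $[-T,T]$, then
\begin{align}
\N(f)&\le C\|f'\|_\infty\Big(\log(2+T)+\big(T\sqrt{p/n}\big)^{1/3}\Big),\label{eq:var1}\\
\N(f)&\le C\sqrt T\,\|f'\|_2.\label{eq:var2}
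\end{align}
Without any condition on the Fourier transform,
\begin{equation}\label{eq:var3}
\N(f)\le C\|f'\|_\infty\big(\log n+(np^2)^{1/8}\big).
\end{equation}
\end{theorem}

\subsection{Centered adjacency matrices}
We study
\[
X_n(f)=\sqrt p\,\Big(\tr f(\Ab_n/\sqrt d)-\E\tr f(\Ab_n/\sqrt d)\Big).
\]

\begin{definition}[Test functions]\label{def:adm}
Write $\omega(\delta)=\sup_{|x-y|\le\delta}|f'(x)-f'(y)|$. A real function $f$ is \emph{admissible} for the sequence $(p_n)$ if one of the following holds.
\begin{enumerate}
\item $p=O(n^{-1/2})$, $f'$ is bounded, and $\int_0^1\omega(\delta)\,d\delta/\delta<\infty$.
\item $p=O(n^{-\gamma})$ with $0\le\gamma<1/2$, $f'$ is bounded, and $\omega(\delta)=O(\delta^\alpha)$ for some $\alpha>\frac{1-2\gamma}{7-2\gamma}$.
\item $f\in H^s(\mathbb R)$ for some $s>3/2$.
\item $np=O(1)$, and $f$ is absolutely continuous with $f'\in L^1(\mathbb R)$.
\end{enumerate}
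Let $\mathcal F$ be the linear span of the admissible functions and of the $C^2$ functions whose second derivative has polynomial growth.
\end{definition}

\begin{definition}[Linked walks]
Consider $r\ge2$ closed walks on the complete graph, of total length $2m$. They are \emph{linked} if every edge that they use is traversed at least twice in total, and they cannot be split into two nonempty groups with no common edge. Their \emph{shape} is their class under relabeling of the vertices. We write $\sG$ for the simple graph that they span, and $\sv,\se$ for its numbers of vertices and edges. For a walk $\gamma$, let $\overline a_\gamma$ be the product of the entries of $\Ab_n$ along $\gamma$.
\end{definition}

We use the three convergence hypotheses of \cite{ZZ}.
\begin{itemize}
\item \emph{Dense regime}: $p$ is constant and $\delta_1(W_n,W)\to0$.
\item \emph{Sparse regime}: $p\to0$, $d\to\infty$, and $t(\sG,W_n)\to t_\infty(\sG)$ for all trees $\sG$.
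\item \emph{Bounded expected degree regime}: $d\to c\in(0,\infty)$, and $t(\sG,W_n)\to t_\infty(\sG)$ for all trees $\sG$.
\end{itemize}

\begin{theorem}[CLT for $\Ab_n$]\label{thm:centered}
\leavevmode
\begin{enumerate}
\item Let $f\in\mathcal F$. For each $\varepsilon>0$ there is a polynomial $Q$ with $\sup_n\Var X_n(f-Q)\le\varepsilon$. Moreover, $\Var X_n(f)$ is bounded and
\[
\E e^{\ii X_n(f)}-e^{-\Var X_n(f)/2}\to0 .
\]
No convergence of $p$ or $W_n$ is required here.
\item In each of the three regimes, $\Sigma(f,g)=\lim_n\Cov(X_n(f),X_n(g))$ exists for all $f,g\in\mathcal F$. The finite-dimensional distributions of $(X_n(f))_{f\in\mathcal F}$ converge to those of a centered Gaussian process with covariance $\Sigma$. By part (1), $\Sigma$ is determined by its values on monomials, which are
\begin{equation}\label{eq:Sigma}
\Sigma(x^k,x^h)=\begin{cases}
\sum_{\sv=m}p^{1-m}\int\Cov_{\mathbf x}(\overline a_{\gamma_1},\overline a_{\gamma_2})\,d\mathbf x&\text{(dense)},\\[2pt]
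\sum_{\sG\text{ tree},\ \sv=m}t_\infty(\sG)&\text{(sparse)},\\[2pt]
\sum_{\sG\text{ tree}}c^{\sv-m}\,t_\infty(\sG)&\text{(bounded degree)}.
\end{cases}
\end{equation}
The sums run over shapes of linked pairs $(\gamma_1,\gamma_2)$ of lengths $k$ and $h$. The covariance $\Cov_{\mathbf x}$ is computed with edge probabilities $pW(x_a,x_b)$, for $\mathbf x\in[0,1]^{\sv}$.
\item In the sparse regime, let $W$ be any subsequential $\delta_\Box$-limit of $W_n$. The map $f\mapsto\Lambda_f$ extends by mollification to a map $\mathcal F\to L^2(W\,dx\,dy)$, and
\begin{equation}\label{eq:sparse}
\Sigma(f,g)=\frac12\iint W\Lambda_f\Lambda_g .
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Adjacency matrices}
Define $L_n(f)$ in the same way as $X_n(f)$, with $A_n$ in place of $\Ab_n$.

\begin{theorem}[No centering effect in the bulk]\label{thm:bulk}
Let $f$ be admissible, and suppose that $f'$ has compact support. If $p\to0$, or if $\delta_1(W_n,W)\to0$ for some graphon $W$, then
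\[
\E\big(L_n(f)-X_n(f)\big)^2\to0 .
\]
In particular, for such functions $L_n$ and $X_n$ have the same Gaussian limit in all three regimes.
\end{theorem}

Neither limit theorem extends to all Lipschitz functions.

\begin{prop}[Lipschitz continuity is not enough]\label{prop:sharp}
Let $d\to\infty$ and $f(x)=\min(|x|,1)$. There are bounded profiles with $\delta_1(W_n,0)\to0$ for which neither $X_n(f)$ nor $L_n(f)$ converges in distribution.
\end{prop}

\begin{remark}[What remains open]\label{rem:open}
The natural conjecture is that $\N(f)\le C\|f'\|_\infty$ for all $p$. This would give Theorems~\ref{thm:centered} and~\ref{thm:bulk} for compactly supported $C^1$ functions in every regime. We prove it up to one logarithm when $p=O(n^{-1/2})$. We do not know whether that logarithm, or the term $(np^2)^{1/8}$ in \eqref{eq:var3}, is necessary.
\end{remark}

For monomials the outliers of $A_n$ contribute as well. For $k\ge3$ put
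\[
\rho_k=d^{k-1}\sqrt p,\qquad
\tau_k=\begin{cases}d^{k/2}/\sqrt p,&k\text{ even},\\ d^{k/2},&k\text{ odd},\end{cases}
\]
and
\[
\xi_{n,k}=\frac{\tr\Ab_n^k-\E\tr\Ab_n^k}{\tau_k},\qquad
\zeta_{n,k}=\frac{k\tr(P^{k-1}\Ab_n)}{\rho_k}.
\]

\begin{theorem}[All powers of $A_n$, sparse regime]\label{thm:powers}
Suppose that $p\to0$, $d\to\infty$ and $\delta_\Box(W_n,W)\to0$. For every $k\ge3$,
\begin{equation}\label{eq:powers}
\tr A_n^k-\E\tr A_n^k=\tau_k\xi_{n,k}+\rho_k\zeta_{n,k}+O_{L^2}(\rho_kd^{-1/2}).
\end{equation}
The family $(\xi_{n,k},\zeta_{n,k})_{k\ge3}$ converges in finite-dimensional distributions to a centered Gaussian family $(\xi_k,\zeta_k)_{k\ge3}$ with the following covariance.
\begin{enumerate}
\item Associate the kernel $\Lambda_{x^k}$ with $\xi_k$ for even $k$, and the kernel $2kW^{\circ(k-1)}$ with $\zeta_k$ for every $k$. Two of these variables, with kernels $U$ and $V$, have covariance $\frac12\iint WUV$.
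\item The variables $\xi_k$ with odd $k$ are independent of those in (1). For odd $k,h$, we have $\Cov(\xi_k,\xi_h)=\sum t(\sG,W)$, summed over shapes of linked pairs of lengths $k,h$ with $\sv=\se=m$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{ZZ}]
The ratio $\rho_k/\tau_k$ equals $d^{k/2}/n$ for even $k$, and $(d^{k-1}/n)^{1/2}$ for odd $k$. Each power therefore has a single transition, at $d=n^{2/k}$ or at $d=n^{1/(k-1)}$. The statistic $L_{n,k}$ of \cite{ZZ} is \eqref{eq:powers} divided by $\rho_k$. At an even transition, $\xi_k$ and $\zeta_k$ are correlated. This produces a cross term that is absent from the critical formulas in the first version of \cite{ZZ}. For example, for $G(n,p)$ with $\sqrt n\,p\to c$ we obtain $\Var L_{n,4}\to32(1+c^{-2})^2$.
\end{remark}

\section{Proof of the variance inequality}\label{sec:var}

Fix an even Schwartz function $\varrho$ whose Fourier transform is supported in $[-1,1]$ and equals $1$ on $[-1/2,1/2]$. Put $f_T=f*(T\varrho(T\,\cdot))$. We often use the trivial bound
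\begin{equation}\label{eq:trivial}
\N(f)\le n\sqrt p\,\|f\|_\infty .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:var}}
\leavevmode

\noindent\textbf{Step 1: Reduction to one row.}
Put $M=A_n+B$, $\eta=\sqrt d/T$, $\varphi(x)=f(x/\sqrt d)$ and $F=\tr\varphi(M)$. The function $e^{|\xi|}\widehat\varrho(\xi/4)$ is Lipschitz with compact support, so it is the Fourier transform of an integrable function. Rescaling that function and convolving it with $\varphi'$, we obtain a real $g$ with
\[
\varphi'=\mathcal P_\eta*g,\qquad\|g\|_q\le C\|\varphi'\|_q\quad(q=2,\infty).
\]

Let $\E_i$ and $\Var_i$ be conditional on all entries outside row and column $i$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM}, applied to the blocks $(a_{ij})_{j<i}$, gives $\Var F\le\sum_i\E\Var_iF$. We will prove that, for every $K>0$,
\begin{align}
(\Var_iF)^{1/2}&\le C\|g\|_\infty\Big(K+\log(2+T)+\sqrt{p/(\eta K)}\Big),\label{eq:row1}\\
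\Var_iF&\le C\|g\|_2^2/\eta .\label{eq:row2}
\end{align}
Note that $p/\eta=T\sqrt{p/n}$, $\|\varphi'\|_\infty=d^{-1/2}\|f'\|_\infty$ and $\|\varphi'\|_2^2=d^{-1/2}\|f'\|_2^2$. Hence \eqref{eq:row1} with $K=(p/\eta)^{1/3}$ gives \eqref{eq:var1}, and \eqref{eq:row2} gives \eqref{eq:var2}.

For \eqref{eq:var3}, take $T=n^{7/8}p^{1/4}$. Apply \eqref{eq:var1} to $f_T$, and apply \eqref{eq:trivial} to $f-f_T$, whose supremum norm is at most $C\|f'\|_\infty/T$.

\smallskip
\noindent\textbf{Step 2: Deterministic bounds for a row.}
Fix $i$ and the entries outside row and column $i$. Let $x=(M_{ij})_{j\ne i}$, and let $\Gamma(z)$ be the resolvent of $M$ with row and column $i$ removed. For $K\ge0$ define
\[
h=z-M_{ii}+\ii K+x^{\mathsf T}\Gamma x,\qquad u=-1/h,\qquad w_j=u\,(\Gamma x)_j .
\]
Then $u\in\mathcal S$. Consider the following functions of $x$:
\[
D_j=\int g(E)\im w_j(E+\ii\eta)\,dE,\qquad
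b_j(\ell)=\int_\ell|w_j|^2,\qquad
\beta_j(\ell)=\int_\ell|u|\im(\Gamma x)_j .
\]

\begin{lemma}\label{lem:bessel}
For every $x$ and every $\ell>0$,
\[
\sum_jD_j^2\le\pi^2\|g\|_\infty^2,\qquad\sum_jb_j(\ell)\le\frac\pi\ell,\qquad Kb_j(\ell)\le\pi,\qquad\sum_j\beta_j(\ell)^2\le\pi^2 .
\]
\end{lemma}

\begin{proof}
Let $G=(M-\ii Ke_ie_i^{\mathsf T}-z)^{-1}$. By the Schur complement formula, $G_{ii}=u$ and $G_{ij}=G_{ji}=-w_j$. On the line $\im z=\ell$,
\[
\im G=G(\ell+Ke_ie_i^{\mathsf T})G^*\succeq0 .
\]
For each real unit vector $c$, the function $c^{\mathsf T}Gc$ lies in $\mathcal S$. Hence $\int_\ell\im G=\pi I$. It follows that the matrix $\int g\im G$ has norm at most $\pi\|g\|_\infty$. Its $i$-th row gives the first bound. The second and third bounds follow by integrating $\ell\sum_j|w_j|^2\le\im G_{ii}$ and $K|w_j|^2\le\im G_{jj}$.

For the last bound, put $Y=\im\Gamma\succeq0$. We have $\int_\ell Y=\pi I$ and $|u|^2x^{\mathsf T}Yx\le|u|^2\im h=\im u$. For a real unit vector $c$, the Cauchy--Schwarz inequality gives
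\[
\Big|\sum_jc_j\beta_j\Big|\le\int_\ell|u|\,|c^{\mathsf T}Yx|\le\Big(\int_\ell c^{\mathsf T}Yc\Big)^{1/2}\Big(\int_\ell|u|^2x^{\mathsf T}Yx\Big)^{1/2}\le\pi .\qedhere
\]
\end{proof}

\noindent\textbf{Step 3: Changing one entry.}
Fix $j\ne i$. Let $x^0$ be $x$ with $a_{ij}$ set to its more likely value. Let $x^1=x^0+\epsilon e_j$, $\epsilon=\pm1$, correspond to the other value. Write $h^s,u^s,b^s$ for $h,u,b_j$ at $x^s$. Write $w^s,D^s,\beta^s$ for $\epsilon w_j,\epsilon D_j,\epsilon\beta_j$ at $x^s$. Put
\[
v=\Gamma_{jj},\qquad y=\epsilon(\Gamma x^0)_j,\qquad\chi=\arg h^1-\arg h^0\in(-\pi,\pi).
\]
Then $h^1=h^0+v+2y$, $w^0=u^0y$ and $w^1=u^1(y+v)$. Consequently
\begin{equation}\label{eq:identity}
h^0(1-w^0)=h^0+y=h^1(1+w^1).
\end{equation}

Let $\sigma_j^2=\Var a_{ij}\le C_0p$. For a family $Q=(Q_j)_{j\ne i}$ define $\tn Q^2=\sum_j\sigma_j^2\,\E_iQ_j^2$. Each of the two values of $a_{ij}$ has probability at least $\sigma_j^2$, and the more likely one has probability at least $1/2$. Thus, for any nonnegative function $R$ of the row,
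\[
\sigma_j^2\E_iR(x^s)\le\E_iR(x)\quad(s=0,1),\qquad\sigma_j^2\E_iR(x^0)\le2C_0p\,\E_iR(x).
\]
Lemma~\ref{lem:bessel} now gives, for $s=0,1$,
\begin{equation}\label{eq:norms}
\tn{D^s}\le\pi\|g\|_\infty,\quad\tn{\beta^s(\ell)}\le\pi,\quad\tn{\sqrt{b^s(\ell)}}^2\le\frac\pi\ell,\quad\tn{\sqrt{b^0(\ell)}}^2\le\frac{Cp}\ell .
\end{equation}

For any function $\Phi$ of the row, let $\Delta\Phi$ be the family of differences $\Phi(x^1)-\Phi(x^0)$. The Efron--Stein inequality reads $\Var_i\Phi\le\tn{\Delta\Phi}^2$.

Take $K=0$. Then $\det(z-M)$ is $h$ times a factor that does not depend on $x$. By \eqref{eq:krein2}, $\Delta F=\pi^{-1}\int g\chi$, with $\chi$ evaluated at height $\eta$. From \eqref{eq:identity} and $|\chi|<\pi$ we get $|\chi|\le C(|w^0|+|w^1|)$. Hence $|\Delta F|^2\le C\|g\|_2^2(b^0(\eta)+b^1(\eta))$, and \eqref{eq:norms} proves \eqref{eq:row2}.

\smallskip
\noindent\textbf{Step 4: Averaging over the diagonal entry.}
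From now on $K>0$. The function
\[
\kappa(t)=2\mathcal P_K(t)-\mathcal P_{2K}(t)=\frac{6K^3}{\pi(t^2+K^2)(t^2+4K^2)}
\]
is a probability density, and $\int|t|\kappa(t)\,dt\le CK$. Put $\widetilde F=\int\kappa(t)\tr\varphi(M+te_ie_i^{\mathsf T})\,dt$. By \eqref{eq:krein}, $|F-\widetilde F|\le CK\|g\|_\infty$.

For $a\in\mathbb C^+$, the Poisson formula gives $\int\mathcal P_K(t)\arg(a-t)\,dt=\arg(a+\ii K)$. Therefore
\[
\pi\Delta\widetilde F=2\int g\chi_K-\int g\chi_{2K},
\]
where the subscript shows the value of the parameter in $h$. Fubini's theorem applies because the phase difference in \eqref{eq:krein2} has $L^1$ norm at most $2\pi$, uniformly in $t$. To prove \eqref{eq:row1}, it thus suffices to show that for every $K>0$,
\begin{equation}\label{eq:goal}
\tn{\textstyle\int g\chi}\le C\|g\|_\infty\Big(\log(2+T)+\sqrt{p/(\eta K)}\Big).
\end{equation}

\noindent\textbf{Step 5: The overlap bound.}
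Define
\[
\tilde u=-\frac1{h^0+v}\in\mathcal S,\qquad\theta(\ell)=\int_\ell|\tilde u|\im v .
\]

\begin{lemma}\label{lem:overlap}
For every $\ell>0$, we have $\theta(\ell)\le2\big(\beta^1(\ell)-\beta^0(\ell)\big)+C\sqrt{b^0(\ell)/K}$.
\end{lemma}

\begin{proof}
Put $r=|w^0|(|w^0|+|w^1|)$ and $J=|u^1|\im(y+v)-|u^0|\im y$. We claim that, pointwise,
\begin{equation}\label{eq:pointwise}
|\tilde u|\im v\le2J+24r .
\end{equation}
Since $\im(h^0+v)\ge\im v$, we always have $|\tilde u|\im v\le1$.

\textbf{Case 1: $|w^0|>1/4$.} Here $1\le16r$ and $|J|\le|w^0|+|w^1|\le4r$. This gives \eqref{eq:pointwise}.

\textbf{Case 2: $|w^0|\le1/4$.} By \eqref{eq:identity}, $u^1/u^0=(1+w^1)/(1-w^0)$. Hence
\[
|u^1-u^0||y|=\frac{|w^0||w^0+w^1|}{|1-w^0|}\le2r .
\]
It follows that $|u^1|\im v\le J+2r$ and $|u^1y|\le\frac14+2r$. Using $\tilde u=u^1-2y\tilde uu^1$, we find
\[
|\tilde u|\im v\le|u^1|\im v+\big(\tfrac12+4r\big)|\tilde u|\im v\le J+6r+\tfrac12|\tilde u|\im v .
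\]
This gives \eqref{eq:pointwise} again.

Finally, $\int_\ell J=\beta^1-\beta^0$. Since $b^0,b^1\le\pi/K$, the Cauchy--Schwarz inequality gives $\int_\ell r\le2\sqrt{\pi b^0/K}$. Integrating \eqref{eq:pointwise} completes the proof.
\end{proof}

By Lemma~\ref{lem:overlap} and \eqref{eq:norms}, $\tn{\theta(\ell)}\le C\big(1+\sqrt{p/(\ell K)}\big)$. We also have $\tn{\theta(\ell)}\le C\sqrt d/\ell$, because $\theta(\ell)\le\pi/\ell$ and $\sum_j\sigma_j^2\le C_0d$. Using the first bound for $\ell\le\sqrt d$ and the second for $\ell>\sqrt d$, we obtain
\begin{equation}\label{eq:theta}
\tn{\theta(\eta)}+\int_\eta^\infty\tn{\theta(\ell)}\frac{d\ell}\ell\le C\Big(\log(2+T)+\sqrt{p/(\eta K)}\Big).
\end{equation}

\noindent\textbf{Step 6: Conclusion.}
Put $\phi=\tilde uv$, so that $1+\phi=h^0/(h^0+v)$. Then
\[
\frac{h^1}{h^0}=\frac{1-2w^0(1+\phi)}{1+\phi}.
\]
We claim that
\begin{equation}\label{eq:phase}
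|\chi+2\im w^0|\le C\big(|\im\phi|+\min(|\phi|,1)^2+|w^0|^2\big).
\end{equation}
If $|\phi|,|w^0|\le1/4$, then $\chi=\arg(1-2w^0(1+\phi))-\arg(1+\phi)$. The first term is $-2\im w^0+O(|w^0||\phi|+|w^0|^2)$, and the second is $O(|\im\phi|)$. In all other cases, the left side of \eqref{eq:phase} is at most $\pi+1+|w^0|^2$, while $\min(|\phi|,1)^2+|w^0|^2\ge1/16$. This proves the claim.

Integrate \eqref{eq:phase} at height $\eta$. Lemma~\ref{lem:product} and the bound $b^0\le\sqrt{\pi b^0/K}$ give
\[
\Big|\int g\chi\Big|\le2|D^0|+C\|g\|_\infty\Big(\theta(\eta)+\int_\eta^\infty\theta(\ell)\frac{d\ell}\ell+\sqrt{b^0(\eta)/K}\Big).
\]
Now \eqref{eq:goal} follows from Minkowski's inequality, \eqref{eq:norms} and \eqref{eq:theta}. \qed

\subsection{Smoothing of admissible functions}

\begin{prop}\label{prop:smooth}
If $f$ is admissible, then $f_T''$ is bounded for each $T$, and $\sup_n\N(f-f_T)\to0$ as $T\to\infty$.
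\end{prop}

\begin{proof}
The first assertion holds because $f'$ lies in $L^1$, $L^2$ or $L^\infty$. For the second, we follow the four cases of Definition~\ref{def:adm}, with $T\ge2$.

In the first two cases, $\omega(\lambda\delta)\le(1+\lambda)\omega(\delta)$ and the evenness of $\varrho$ give
\[
\|f'-f_U'\|_\infty\le C\omega(1/U),\qquad\|f-f_U\|_\infty\le C\omega(1/U)/U .
\]
By \eqref{eq:var1} and \eqref{eq:trivial}, for $U\le V$,
\begin{align}
\N(f_V-f_U)&\le C\omega(1/U)\Big(\log(2+V)+\big(V\sqrt{p/n}\big)^{1/3}\Big),\label{eq:s1}\\
\N(f-f_U)+\N(f_V-f_U)&\le C\omega(1/U)\,n\sqrt p/U .\label{eq:s2}
\end{align}

\textbf{Case 1.} Let $T_*=n\sqrt p$. If $T\ge T_*$, then \eqref{eq:s2} gives $\N(f-f_T)\le C\omega(1/T)$. Otherwise, telescope along the sequence $\min(T^{2^r},T_*)$, $r\ge0$, and apply \eqref{eq:s2} to $f-f_{T_*}$. For $V\le T_*$ we have $V\sqrt{p/n}\le p\sqrt n\le C$. So \eqref{eq:s1} yields
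\[
\N(f-f_T)\le C\sum_{r\ge0}\omega(T^{-2^r})\,2^r\log T\le C\int_0^{T^{-1/2}}\omega(\delta)\frac{d\delta}\delta .
\]

\textbf{Case 2.} Let $T_*=n^{7/8}p^{1/4}$ and $\alpha_0=\frac{1-2\gamma}{7-2\gamma}\in(0,\frac17]$. The hypothesis $p=O(n^{-\gamma})$ implies $(np^2)^{1/8}\le CT_*^{\alpha_0}$. Therefore
\[
\min\Big(\big(U\sqrt{p/n}\big)^{1/3},\frac{n\sqrt p}U\Big)=(np^2)^{1/8}\min\Big(\Big(\frac U{T_*}\Big)^{1/3},\frac{T_*}U\Big)\le CU^{\alpha_0}.
\]
By \eqref{eq:s1} and \eqref{eq:s2}, $\N(f_{2U}-f_U)\le CU^{\alpha_0-\alpha}$. Sum over $U=2^rT$. The telescoping is valid because $f_U\to f$ uniformly.

\textbf{Case 3.} By \eqref{eq:var2}, $\N(f_{2U}-f_U)\le CU^{3/2-s}\|f\|_{H^s}$. Sum as in Case 2.

\textbf{Case 4.} Changing one edge is a perturbation of rank two. The Efron--Stein inequality and \eqref{eq:krein} give $\N(f-f_T)\le Cd\,\|f'-f_T'\|_1$, which tends to zero uniformly in $n$.
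\end{proof}

\section{Proof for the centered adjacency matrices}\label{sec:c}

We begin with a counting lemma of the standard kind; compare \cite{AZ,ZZ}.

\begin{lemma}\label{lem:walks}
For $r\ge2$ linked walks, $\sv\le m$. If $\sv=m$, then $r=2$ and one of the following holds.
\begin{enumerate}
\item $\sG$ is a tree, each walk traverses each of its edges twice, and exactly one edge is shared.
\item $\sG$ is unicyclic, and every edge is traversed exactly twice in total.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $\sG$ is connected and $\se\le m$. Suppose that it is a tree. Then each walk traverses each of its edges at least twice. Since the walks are linked, their numbers of edges sum to at least $\se+r-1$. Hence $m\ge\se+r-1$, that is, $\sv\le m-r+2$. The case of equality gives (1).

If $\sG$ is not a tree, then $\sv\le\se\le m$. Equality forces the situation in (2). In that situation, the edges that a closed walk traverses an odd number of times form either the empty set or the whole cycle. A shared edge is traversed once by each of two walks. So it lies on the cycle, and these two walks use up every edge of the cycle. No third walk can then share an edge with them.
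\end{proof}

\subsection{Proof of Theorem~\ref{thm:centered}}
Write $H=\Ab_n/\sqrt d$.

\smallskip
\noindent\textbf{Step 1: Cumulants of monomials.}
The joint cumulant of $\overline a_{\gamma_1},\dots,\overline a_{\gamma_r}$ vanishes unless the walks are linked. It is $O(p^{\se})$, because $\E|\overline a_{ij}|^t\le2C_0p$ for all $t\ge1$. A given shape therefore contributes
\begin{equation}\label{eq:cumulant}
O(n^{\sv}p^{\se}d^{-m})=O(p^{\se-\sv}d^{\sv-m})
\end{equation}
to the joint cumulant of $\tr H^{k_1},\dots,\tr H^{k_r}$. For the variables $X_n(x^{k_a})$, this is multiplied by $p^{r/2}$.

For $r=2$ the result is $O(1)$ by Lemma~\ref{lem:walks}. For $r\ge3$ it is $O(\sqrt p/d)$ if $\sG$ is a tree, and $O(p^{3/2}d^{-1/2})$ otherwise. Both bounds are $O(n^{-1/2})$. Thus, for a polynomial $Q$, the variance of $X_n(Q)$ is bounded and all higher cumulants tend to zero. The method of moments, applied along subsequences, proves part (1) for polynomials.

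\smallskip
\noindent\textbf{Step 2: Covariance of monomials.}
A shape of a linked pair contributes $p^{1+\se-\sv}d^{\sv-m}$ times
\[
n^{-\sv}\sum_{\text{injective labelings}}p^{-\se}\Cov(\overline a_{\gamma_1},\overline a_{\gamma_2}).
\]
The summand is a polynomial in $p$ and the values of $S_n$ on the edges of $\sG$. Allowing non-injective labelings changes the expression by $O(1/n)$. It then becomes a linear combination of multigraph densities of $W_n$, so it converges in the dense regime. As $p\to0$, it equals $t(\sG,W_n)+o(1)$. Indeed, $\E\overline a_{ij}^t=ps_{ij}+O(p^2)$ for $t\ge2$, and $\E\overline a_{\gamma_1}\E\overline a_{\gamma_2}=O(p^{\se+1})$ because an edge is shared. Only trees survive when $p\to0$, and only shapes with $\sv=m$ survive when $d\to\infty$. This proves \eqref{eq:Sigma}.

In the sparse regime, $t_\infty(\sG)=t(\sG,W)$ for all trees. Consider a walk of length $k$ as in Lemma~\ref{lem:walks}(1). Orient the shared edge and give its endpoints the coordinates $x,y$. The step from $x$ to $y$ has $k$ possible positions. The rest of the walk consists of the reverse step and the contours of two plane trees, rooted at $x$ and $y$. The total weight of these walks is
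\[
k\sum_{a+b=k-2}\int s^a\mu_x(ds)\int t^b\mu_y(dt)=\Lambda_{x^k}(x,y).
\]
Each shape arises from two orientations. This gives \eqref{eq:sparse} for polynomials.

\smallskip
\noindent\textbf{Step 3: Functions of class $C^2$.}
A closed walk of length $2k$ with $\E\overline a_\gamma\ne0$ has $\sv-1\le\se\le k$. There are at most $(2k)^{2k}$ shapes, and each contributes at most $nC^k$ to $\E\tr H^{2k}$. Hence there is $b>0$ such that
\begin{equation}\label{eq:cosh}
\E\tr\cosh^2(bH)\le Cn .
\end{equation}

We next use convexity, as in \cite{GZ,KT}. If $\psi\in C^1$ is convex, then $M\mapsto\tr\psi(M)$ is convex with gradient $\psi'(M)$. Resampling $a_{ij}$ can therefore decrease $\tr\psi(H)$ by at most $2d^{-1/2}|\psi'(H)_{ij}|$. The one-sided form of the Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives
\[
\Var X_n(\psi)\le\frac2n\,\E\tr\psi'(H)^2 .
\]
Suppose that $|f''|\le\varepsilon\cosh(bx)$. Since $\tr H=0$, we may assume that $f'(0)=0$. The functions $\varepsilon b^{-2}\cosh(bx)\pm f$ are convex, and their derivatives are bounded by $2\varepsilon b^{-1}\cosh(bx)$. By \eqref{eq:cosh}, we conclude that
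\begin{equation}\label{eq:C2}
\|X_n(f)\|_{L^2}\le C\sup_x\frac{|f''(x)|}{\cosh(bx)} .
\end{equation}

The functions $Q(x)/\cosh(bx)$, with $Q$ a polynomial, are dense in $C_0(\mathbb R)$. Indeed, if a finite signed measure $\nu$ annihilates them, then the Fourier transform of $\nu/\cosh(bx)$ is analytic in a strip and vanishes to infinite order at zero. Thus every $C^2$ function whose second derivative has polynomial growth can be approximated by polynomials in the seminorm on the right of \eqref{eq:C2}.

\smallskip
\noindent\textbf{Step 4: General test functions.}
Taking $B=-P$ shows that $\|X_n(f)\|_{L^2}\le\N(f)$. Proposition~\ref{prop:smooth} and Step 3 therefore give the polynomial approximation in part (1).

The quantities $\E e^{\ii X_n(f)}$ and $(\Var X_n(f))^{1/2}$ each change by at most $\|X_n(f-Q)\|_{L^2}$ when $f$ is replaced by $Q$. So the rest of part (1), and the convergence of the variances, pass from polynomials to $\mathcal F$. Polarization and the Cram\'er--Wold device give part (2).

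For $f\in C^2$, the approximation in Step 3 gives $Q''\to f''$ locally uniformly, and hence $\Lambda_Q\to\Lambda_f$ uniformly. This proves \eqref{eq:sparse} for the $C^2$ functions of Definition~\ref{def:adm}. For general $f\in\mathcal F$, Proposition~\ref{prop:smooth} and \eqref{eq:C2} give $\Sigma(f-f_T,f-f_T)\to0$. Hence $\Lambda_{f_T}$ is Cauchy in $L^2(W\,dx\,dy)$, and its limit satisfies \eqref{eq:sparse}. \qed

\section{Proof for the adjacency matrix}\label{sec:nc}

\subsection{Proof of Theorem~\ref{thm:bulk}}
The seminorm $\N$ controls both $X_n$ and $L_n$. By Proposition~\ref{prop:smooth}, we may replace $f$ by $f_T$ for a fixed $T$. Then $f'$ is a Schwartz function whose Fourier transform has compact support. Put $\eta=8/\sqrt{c_0}$. As in Section~\ref{sec:var}, we can write $f'=\mathcal P_\eta*g$, now with $g\in L^1$.

\smallskip
\noindent\textbf{Step 1: Reduction to resolvents.}
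Let $G$ be the resolvent at $z=E+\ii\eta$ of either $A_n/\sqrt d$ or $\Ab_n/\sqrt d$. Flipping $a_{ij}$ adds $t(e_ie_j^{\mathsf T}+e_je_i^{\mathsf T})$ to both matrices, where $|t|=d^{-1/2}$ and $|t|\|G\|\le1/8$. The logarithm of the ratio of determinants in \eqref{eq:krein2} is
\[
\log\big((1+tG_{ij})^2-t^2G_{ii}G_{jj}\big)=2tG_{ij}+t^2\Psi_t(G_{ii},G_{jj},G_{ij}).
\]
Here $\Psi_t$ is Lipschitz on the polydisc of radius $1/\eta$, uniformly in $t$.

Let $R$ be the difference of the two resolvents. The flip changes $\tr f(A_n/\sqrt d)-\tr f(\Ab_n/\sqrt d)$ by at most
\[
C\int|g|\Big(d^{-1/2}|R_{ij}|+d^{-1}|R_{ii}|+d^{-1}|R_{jj}|\Big)dE .
\]
The Efron--Stein and Cauchy--Schwarz inequalities give
\[
\E\big(L_n(f)-X_n(f)\big)^2\le Cp^2\Big(\frac1d+\frac n{d^2}\Big)\E\int|g|\,\|R\|_{\HS}^2\,dE\le\frac Cn\,\E\int|g|\,\|R\|_{\HS}^2\,dE .
\]

\noindent\textbf{Step 2: Bounding $R$.}
If $P/\sqrt d=M_1+M_2$ with $M_1,M_2$ symmetric, the resolvent identity gives
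\[
\|R\|_{\HS}^2\le C\big(\operatorname{rank}M_1+\|M_2\|_{\HS}^2\big).
\]
When $p\to0$, take $M_1=0$. Then $\|M_2\|_{\HS}^2\le C_0^2np=o(n)$.

Suppose instead that $\delta_1(W_n,W)\to0$. Given $\varepsilon>0$, choose a step graphon with $r$ steps that is within $\varepsilon$ of $W$ in $L^1$. For large $n$, some rearrangement of it is within $2\varepsilon$ of $W_n$ in $L^1$. Average this rearrangement over the cells of the $n\times n$ grid. The result is a symmetric matrix $S'$ of rank at most $r$, with $\|S_n-S'\|_{\HS}^2\le2C_0\varepsilon n^2$. Taking $M_1=pS'/\sqrt d$ gives $\|R\|_{\HS}^2\le C(r+\varepsilon n)$. Let $n\to\infty$ and then $\varepsilon\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:powers}}
\leavevmode

\noindent\textbf{Step 1: The expansion.}
Expand $\tr(\Ab_n+P)^k$ into words. The words with no factor $P$, or with at most one factor $\Ab_n$, give the first two terms of \eqref{eq:powers} after centering. Consider a word with $q\ge1$ factors $P$ and $r=k-q\ge2$ factors $\Ab_n$.

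Its variance is a sum over pairs of index sequences. For each pair, form the graph on all the distinct indices whose edges are those carried by $\Ab_n$. A nonzero term requires that each edge occur at least twice, so $\se\le r$. It also requires that the two sequences share an edge. The factors $P$ cut each cyclic sequence into $q$ connected pieces, some of which may be single vertices. The graph therefore has at most $2q-1$ components, and $\sv\le\se+2q-1$.

Each term is $O(p^{\se+2q})$. Hence the variance is
\[
O\big(n^{2q-1}p^{2q}d^{r}\big)=O\big(p\,d^{2k-r-1}\big)=O(\rho_k^2/d).
\]
This proves \eqref{eq:powers}.

\smallskip
\noindent\textbf{Step 2: Joint cumulants.}
We can write
\[
\zeta_{n,k}=\frac{\sqrt p}d\sum_{i,j}c_{ij}\overline a_{ij},\qquad c_{ij}=kn^{2-k}(S_n^{k-1})_{ij}.
\]
The coefficients $c_{ij}$ are the values of $kW_n^{\circ(k-1)}$, and are bounded. Regard the term $(i,j)$ as the closed walk $i,j,i$, with weight $c_{ij}\overline a_{ij}$ in place of $\overline a_{ij}^2$. Then $\zeta_{n,k}$ has the same normalization as $X_n(x^2)$. A nonzero cumulant still requires linked walks, and \eqref{eq:cumulant} remains valid.

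If no $\xi_{n,k}$ with odd $k$ is involved, the cumulants of order at least three tend to zero as in Section~\ref{sec:c}. Otherwise one walk has odd length, so $\sG$ is not a tree. A shape then contributes $O(p^{r_0/2+\se-\sv}d^{\sv-m})$, where $r_0$ is the number of variables that are not of the form $\xi_{n,k}$ with odd $k$. By Lemma~\ref{lem:walks}, this tends to zero unless $r=2$, $r_0=0$ and $\sv=\se=m$. A surviving shape contributes $t(\sG,W_n)+o(1)$. This proves joint asymptotic normality and part (2).

For part (1), repeat Step 2 of Section~\ref{sec:c}. Both $\Cov(\overline a_{ij}^2,\overline a_{ij})$ and $\Var\overline a_{ij}$ equal $ps_{ij}+O(p^2)$. The only change is that the kernel $\Lambda_{x^2}=2$ is multiplied by $kW_n^{\circ(k-1)}$. Since $k-1\ge2$, the resulting integrals are linear combinations of densities of simple graphs. They converge under $\delta_\Box$. \qed

\appendix
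\section{Proof of auxiliary results}\label{app}

\subsection{Proof of Lemma~\ref{lem:product}}
The bound $\theta(\ell)\le\pi/\ell$ follows from the Cauchy--Schwarz inequality. Next, $|\im(uv)|\le|u|\im v+|v|\im u$. Since $|v'(z)|\le\im v(z)/\im z$,
\[
|v(E+\ii\eta)|\le\int_\eta^\infty\im v(E+\ii y)\frac{dy}y .
\]
By the semigroup property of the Poisson kernel, the integral $\int\im u(E+\ii\eta)\im v(E+\ii y)\,dE$ depends only on $\eta+y$. It is therefore at most $\theta((\eta+y)/2)$. Substituting $\ell=(\eta+y)/2\le y$, we obtain
\[
\int_\eta|\im(uv)|\le\theta(\eta)+2\int_\eta^\infty\theta(\ell)\frac{d\ell}\ell .
\]

The function $uv$ lies in the Hardy space $H^2$ of the half-plane $\im z>\eta$. On the boundary line, its real part is thus the Hilbert transform of its imaginary part, up to sign. Kolmogorov's weak type $(1,1)$ inequality \cite[Chapter III]{Gar} gives
\[
\big|\{E:|uv|(E+\ii\eta)>\lambda\}\big|\le\frac C\lambda\int_\eta|\im(uv)| .
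\]
Integrating against $2\lambda\,d\lambda$ over $(0,1)$ bounds $\int_\eta\min(|uv|,1)^2$. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}
For $i\ne j$, take $s_{ij}=0$ when $n$ is odd and $s_{ij}=1/(8d)$ when $n$ is even. Then $\delta_1(W_n,0)\to0$, and both statistics vanish for odd $n$.

For even $n$ the graph is $G(n,1/(8n))$. Let $M$ be $A_n$ or $\Ab_n$. The corresponding statistic is
\[
Z_n=n^{-1/2}(F-\E F),\qquad F=\tr\min(|M|,\sqrt d).
\]
Let $\Delta_{ij}F$ be the change in $F$ when $a_{ij}$ goes from $0$ to $1$. By \eqref{eq:krein}, $|\Delta_{ij}F|\le2$. The Efron--Stein inequality shows that $Z_n$ is bounded in $L^2$.

With probability at least $3/4$, no other edge meets $i$ or $j$. On this event, the entries of $M$ that join $\{i,j\}$ to the other vertices form a matrix of trace norm $O(n^{-1/2})$. Removing them shows that $\Delta_{ij}F=2-O(n^{-1/2})$. Hence $\E\Delta_{ij}F\ge1-o(1)$. Putting $V_n=n^{-1/2}\sum_{i<j}\overline a_{ij}$, we get
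\[
\E Z_nV_n=\frac1n\sum_{i<j}\Var(a_{ij})\,\E\Delta_{ij}F\ge\frac1{16}-o(1).
\]
Since $V_n$ is bounded in $L^4$, the products $Z_nV_n$ are uniformly integrable. Therefore $Z_n$ does not tend to zero in probability along even $n$. \qed

\end{document}
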